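\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Claim}[Thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
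\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}

\title[Dense Orbits in the Space of Traces]{Dense Orbits in the Space of Traces of Free Groups and Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $3\leq d\leq\infty$ the free group $F_d$ has a character whose $\Aut(F_d)$-orbit is dense in the space of all traces. This strengthens the theorem of Orovitz, Slutsky and Vigdorovich that this space is a Poulsen simplex, and answers a question of theirs. For $d=2$ there is no dense orbit, and we show that the orbit closure of a generic trace is determined by the spectral measure of the commutator. We also prove that the mapping class group of a closed orientable surface of genus at least $2$ has a dense orbit of characters in the space of traces of the surface group.
\end{abstract}

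\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. We write $\Tr(\Gamma)$ for the set of its \emph{traces}, the positive definite class functions taking the value $1$ at the identity. Under pointwise convergence this is a metrizable Choquet simplex, and its extreme points are the \emph{characters} of $\Gamma$. When the characters are dense, $\Tr(\Gamma)$ is called a \emph{Poulsen simplex}.

Orovitz, Slutsky and Vigdorovich \cite{OSV} proved that non-abelian free groups, and many other free products, have a Poulsen simplex of traces. Ioana, Spaas and Vigdorovich \cite{ISV} then determined all free products with this property. More recently, Gao, Ioana and Vigdorovich \cite{GIV} established it for fundamental groups of closed orientable surfaces of genus at least $2$.

In these theorems the approximating characters are built from the trace that is being approximated. We show that for free groups of rank at least $3$ and for surface groups, a single character and its translates under automorphisms approximate every trace. We call a property \emph{generic} if it holds on a dense $G_\delta$ set. The characters always form a $G_\delta$ set, so the Poulsen property says that a generic trace is a character.

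\subsection*{Free groups}
As a possible extension of their theorem, the authors of \cite{OSV} ask whether some character of $F_d$ has a dense $\Aut(F_d)$-orbit \cite[Question 1.12]{OSV}. The answer is positive exactly when $d\geq 3$.

\begin{Thm}\label{thm:free}
Let $3\leq d\leq\infty$. A generic trace on $F_d$ is a character whose $\Aut(F_d)$-orbit is dense in $\Tr(F_d)$.
\end{Thm}

In rank two there is an obstruction. For a trace $\varphi$ on $F_2=\langle a,b\rangle$, define a probability measure $\mu_\varphi$ on the circle $\T$ by
\[
\int\zeta^n\,d\mu_\varphi(\zeta)=\varphi([b,a]^n),\qquad n\in\Z .
\]
Let $\Aut^+(F_2)$ be the group of automorphisms acting on $\Z^2$ with determinant $1$. By a theorem of Nielsen, these preserve the conjugacy class of $[b,a]$, and the remaining automorphisms invert it. So $\mu_\varphi$ is invariant up to complex conjugation on $\T$, and no $\Aut(F_2)$-orbit is dense. Generically there is no further obstruction.

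\begin{Thm}\label{thm:rank2}
A generic trace $\varphi$ on $F_2$ is a character whose $\Aut^+(F_2)$-orbit has closure
\[
\{\psi\in\Tr(F_2):\mu_\psi=\mu_\varphi\}.
\]
\end{Thm}

\subsection*{Surface groups}
Let $\Gamma_g$ be the fundamental group of the closed orientable surface of genus $g$. Inner automorphisms fix every trace, so the mapping class group acts on $\Tr(\Gamma_g)$. The study of this action is proposed in \cite{GIV}, and the next theorem strengthens the Poulsen theorem proved there.

\begin{Thm}\label{thm:surface}
Let $g\geq 2$. A generic trace on $\Gamma_g$ is a character whose orbit under the mapping class group is dense in $\Tr(\Gamma_g)$.
\end{Thm}

These theorems have well known counterparts for representations into a compact Lie group. Ergodicity of the mapping class group is due to Goldman \cite{Gol97} and Pickrell and Xia \cite{PX}. Ergodicity of $\Aut(F_d)$ for $d\geq3$ is due to Goldman \cite{Gol07} and Gelander \cite{Gel}; see \cite{CDM} for orbit closures. Such results only reach limits of finite-dimensional traces. By the refutation of Connes' embedding problem \cite{MIP}, not every trace on these groups is such a limit (see \cite{OSV,GIV}). Our proofs use no finite-dimensional approximation.

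\subsection*{Concluding remarks}
The three proofs follow one plan. Given two representations of $\Gamma$, we restrict them to the subgroup $\Gamma'$ corresponding to a long cyclic cover. We then overwrite their values on a small proportion of the generators of $\Gamma'$. The new values can be chosen so that the two representations of $\Gamma'$ differ \emph{exactly} by an automorphism of $\Gamma'$. It remains to prove two analytic facts. First, after induction to $\Gamma$, each modified representation can be moved back near the original one. Second, automorphisms of $\Gamma'$ can be imitated on induced traces by automorphisms of $\Gamma$.

Several ingredients are borrowed. Twist flows are due to Goldman \cite{Gol86}, and their approximation by Dehn twists is used as in \cite{GX}. The two deformations in \S\ref{subsec:perturb} are versions of those in \cite{GIV}. Lemma \ref{lem:handles} is a form of the stable equivalence theorem of Livingston \cite{Liv} and Dunfield and Thurston \cite{DT}, and Lemma \ref{lem:punctures} is in the spirit of the Conway--Parker theorem \cite{FV}. Lemma \ref{lem:H2} combines Fell absorption with the mitosis argument of \cite{BDH}. From \cite{OSV,GIV} we also take the fact that a generic trace is a character, so only the statements about orbits are proved below.

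Theorems \ref{thm:rank2} and \ref{thm:surface} treat the once-punctured torus and the closed orientable surfaces. We leave other surfaces open.

\begin{Question}
For an arbitrary punctured surface of positive genus, is the closure of a generic orbit of the pure mapping class group determined by the spectral measures at the punctures?
\end{Question}

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we enlarge the automorphism group by twists, without changing generic orbit closures. Cyclic covers are studied in \S\ref{sec:covers}, which ends with the proof of Theorem \ref{thm:free}. Theorem \ref{thm:surface} is proved in \S\ref{sec:surface} and Theorem \ref{thm:rank2} in \S\ref{sec:rank2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations}
By a \emph{representation} we mean a homomorphism $\rho:\Gamma\to\U(M)$, where $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. Its trace is $\varphi_\rho=\tau\circ\rho$, and every trace has this form. Inclusions of algebras always preserve $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. Any two representations can be placed in one algebra by taking a tensor product. The \emph{law} of a unitary is its spectral measure with respect to $\tau$. The law of $\rho(\gamma)$ depends only on $\varphi_\rho$, and the dependence is weak-$*$ continuous. We write $\Leb$ for the Haar probability measure on $\T$, and $[a,b]=aba^{-1}b^{-1}$.

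From now on $\Gamma$ is one of the groups
\begin{align*}
F_d&=\langle a,b,c_1,\dots,c_{d-2}\rangle, && 2\leq d<\infty,\\
\Gamma_g&=\langle a,b,a_2,b_2,\dots,a_g,b_g\mid [a,b]k\rangle,\quad k=[a_2,b_2]\cdots[a_g,b_g], && g\geq2,
\end{align*}
and $S$ is the displayed generating set. Two representations in the same algebra are \emph{$\delta$-close} if their values on each element of $S$ are within $\delta$ in $\|\cdot\|_2$. If $U$ is a neighbourhood of $\varphi_\rho$, then for small $\delta$ every representation $\delta$-close to $\rho$, in any larger algebra, has its trace in $U$.

\begin{Prop}\label{prop:perturb}
Let $s\in\Gamma$ be the image of $a$ under an automorphism, and let $\Omega\subseteq\T$ be dense. For every representation $\sigma_0:\Gamma\to\U(M_0)$ and every $\delta>0$ there are $M\supseteq M_0$ and a representation $\sigma:\Gamma\to\U(M)$, $\delta$-close to $\sigma_0$, such that the spectrum of $\sigma(s)$ is a finite subset of $\Omega$.
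\end{Prop}

For free groups this is immediate from the spectral theorem. For surface groups it is proved in \S\ref{subsec:perturb}, independently of the rest of the paper. In that case $s$ may be any element represented by a non-separating simple closed curve.

\subsection{Twists}
Let $\cA$ be $\Aut(F_d)$ if $\Gamma=F_d$ with $d\geq3$, let it be $\Aut^+(F_2)$ if $\Gamma=F_2$, and let it be the group $\Aut^+(\Gamma_g)$ of orientation-preserving automorphisms if $\Gamma=\Gamma_g$. For $f\in C(\T,\T)$, the substitutions
\[
\Theta^a_f:\ b\mapsto bf(a),\qquad\qquad \Theta^b_f:\ a\mapsto af(b),
\]
which fix the other generators, preserve $[a,b]$. They therefore define automorphisms of $C^*(\Gamma)$, and these lie in $\cA$ when $f(\zeta)=\zeta^n$. Let $\cH$ be the group generated by $\cA$ and all the $\Theta^a_f,\Theta^b_f$. It acts on $\Tr(\Gamma)$ by homeomorphisms, through precomposition. We denote the closure of the orbit $\varphi\cH$ by $\cO(\varphi)$. Then $\psi\in\cO(\varphi)$ implies $\cO(\psi)\subseteq\cO(\varphi)$. For open $U$, the set $U\cH$ is open and consists of those $\varphi$ for which $\cO(\varphi)$ meets $U$.

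We say that two traces $\varphi,\psi$ are \emph{linked} if $U\cH\cap V\cH\neq\emptyset$ for all open sets $U\ni\varphi$ and $V\ni\psi$.

\begin{Prop}\label{prop:generic}
For generic $\varphi\in\Tr(\Gamma)$, the closure of $\varphi\cA$ contains every trace linked to $\varphi$.
\end{Prop}

\begin{proof}
For $s\in\{a,b\}$, let $Y_s$ be the set of traces $\varphi_\rho$ such that each $f(\rho(s))$, $f\in C(\T,\T)$, is a $\|\cdot\|_2$-limit of powers of $\rho(s)$. Countably many $f$ suffice in this definition, so $Y_s$ is a $G_\delta$ set. By Kronecker's theorem it contains $\varphi_\rho$ whenever the spectrum of $\rho(s)$ is finite and multiplicatively independent. Hence it is dense by Proposition \ref{prop:perturb}.

As $\cA$ is countable, a generic $\varphi$ satisfies $\varphi\cA\subseteq Y_a\cap Y_b$. Each $\Theta^s_f$ then maps $\varphi\cA$ into its closure. So this closure is $\cH$-invariant and equals $\cO(\varphi)$.

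Fix a countable base of $\Tr(\Gamma)$. A generic $\varphi$ also avoids the boundary of $V\cH$ for every basic open set $V$. If $\psi\in V$ is linked to $\varphi$, then $\varphi$ is in the closure of $V\cH$, and hence in $V\cH$. Thus $\cO(\varphi)$ meets every neighbourhood of $\psi$.
\end{proof}

\section{Cyclic covers}\label{sec:covers}

For an integer $m\geq 3$, let $\Gamma'$ be the kernel of the homomorphism $\Gamma\to\Z/m\Z$ sending $b$ to $1$ and the other generators to $0$. Put
\[
B=b^m,\qquad w^{(j)}=b^jwb^{-j}\quad (w\in\Gamma',\ 0\leq j<m).
\]
If $\Gamma$ is free, then $\Gamma'$ is freely generated by $B$ and the $t^{(j)}$ with $t\in S\setminus\{b\}$.

A representation $\eta:\Gamma'\to\U(M)$ induces a representation $\Ind\eta:\Gamma\to\U(M\otimes\mathbf M_m(\C))$. For $0\leq i,j<m$, the $(i,j)$ entry of $\Ind\eta(\gamma)$ is $\eta(b^i\gamma b^{-j})$ if $b^i\gamma b^{-j}\in\Gamma'$, and is $0$ otherwise. In particular, for $w\in\Gamma'$ the matrix $\Ind\eta(w)$ is diagonal with entries $\eta(w^{(j)})$. Taking traces gives a continuous map $\Ind:\Tr(\Gamma')\to\Tr(\Gamma)$.

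\subsection{Returning from the cover}
The point of the next lemma is that $\delta$ is independent of $n$ and $m$.

\begin{Lemma}\label{lem:return}
Let $U\subseteq\Tr(\Gamma)$ be open. Let $\sigma_0:\Gamma\to\U(M_0)$ have its trace in $U$, and suppose that $\sigma_0(a)$ has finite spectrum. Then there is $\delta>0$ with the following property.

Let $M\supseteq M_0$, let $\sigma:\Gamma\to\U(M)$ be $\delta$-close to $\sigma_0$ with $\sigma(b)^n=1$, and let $m\equiv1\pmod n$. Suppose that a representation $\eta:\Gamma'\to\U(M)$ satisfies $\eta(B)=\sigma(B)$ and, for each $t\in S\setminus\{b\}$,
\[
\eta(t^{(j)})=\sigma(t^{(j)})\quad\text{for all but at most $\delta^2m$ values of $j$.}
\]
Then $\Ind\varphi_\eta\in U\cH$.
\end{Lemma}

\begin{proof}
Choose $\kappa>0$ such that all representations $\kappa$-close to $\sigma_0$ have their trace in $U$. Choose $0<\eps<\min(1,\kappa/4\pi)$ so small that the arcs $\{\lambda e^{i\eps\theta}:0\leq\theta\leq2\pi\}$, for $\lambda$ in the spectrum of $\sigma_0(a)$, are disjoint. Take $f\in C(\T,\T)$ with $f(\lambda e^{i\eps\theta})=e^{-i\theta}$ on these arcs. Approximating $f$ uniformly by trigonometric polynomials, we find $0<\delta<\kappa/6$ such that
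\[
\|u-u'\|_2\leq3\delta\quad\Longrightarrow\quad\|f(u)-f(u')\|_2<\kappa/2
\]
for unitaries in any tracial von Neumann algebra.

Given $\sigma$ and $\eta$, put $\Delta=\operatorname{diag}(1,\sigma(b),\dots,\sigma(b)^{m-1})$ and $\rho=\Delta^{-1}(\Ind\eta)\Delta$. Then $\rho(b)=\sigma(b)\otimes Z$, where $Z$ is the cyclic shift matrix. For $t\in S\setminus\{b\}$, the matrix $\rho(t)$ is diagonal and all but at most $\delta^2m$ of its diagonal entries equal $\sigma(t)$. Hence $\|\rho(t)-\sigma_0(t)\otimes1\|_2\leq3\delta$.

Write $Z=e^{ih}$ with $0\leq h\leq2\pi$. Since $\rho(b)^{1-m}=1\otimes Z$ and $\rho(b)$ has finite spectrum, there is $f'\in C(\T,\T)$ with $f'(\rho(b))=1\otimes e^{i\eps h}$. Let $\rho'=\rho\circ\Theta^b_{f'}\circ\Theta^a_f$. Then
\[
\rho'(a)=\rho(a)(1\otimes e^{i\eps h}),\qquad \rho'(b)=(\sigma(b)\otimes Z)f(\rho'(a)).
\]
The unitary $\rho'(a)$ is within $3\delta$ of $\sigma_0(a)\otimes e^{i\eps h}$, and $f(\sigma_0(a)\otimes e^{i\eps h})=1\otimes Z^{-1}$. So $\rho'(b)$ is within $\kappa/2+\delta$ of $\sigma_0(b)\otimes1$, and $\rho'(a)$ is within $3\delta+2\pi\eps$ of $\sigma_0(a)\otimes1$. Thus $\rho'$ is $\kappa$-close to $\sigma_0\otimes1$.
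\end{proof}

\subsection{Automorphisms of the cover}

\begin{Def}
An automorphism $\beta$ of $\Gamma'$ is \emph{realizable} if, for generic $\psi\in\Tr(\Gamma')$, both $\Ind(\psi\circ\beta)$ and $\Ind(\psi\circ\beta^{-1})$ belong to $\cO(\Ind\psi)$.
\end{Def}

The realizable automorphisms form a group, because precomposition with $\beta$ is a homeomorphism of $\Tr(\Gamma')$. This group contains the inner automorphisms. It also contains $\alpha|_{\Gamma'}$ for every $\alpha\in\cA$ preserving $\Gamma'$, since $\Ind(\psi\circ\alpha|_{\Gamma'})=(\Ind\psi)\circ\alpha$.

\begin{Lemma}\label{lem:criterion}
Let $U,V\subseteq\Tr(\Gamma)$ be open and let $\beta$ be realizable. If some $\psi\in\Tr(\Gamma')$ satisfies $\Ind\psi\in U\cH$ and $\Ind(\psi\circ\beta)\in V\cH$, then $U\cH\cap V\cH\neq\emptyset$.
\end{Lemma}

\begin{proof}
Both conditions on $\psi$ are open, so we may assume in addition that $\Ind(\psi\circ\beta)\in\cO(\Ind\psi)$. Then $\cO(\Ind\psi)$ meets both $U$ and $V$.
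\end{proof}

The following lemma lets a twist act on one sheet of the cover at a time.

\begin{Lemma}\label{lem:separate}
Let $w\in\Gamma'$. Assume that $w^{(0)},\dots,w^{(m-1)}$ have distinct images in $H_1(\Gamma';\Z)$, and that each is a primitive element (if $\Gamma'$ is free) or is represented by a non-separating simple closed curve (otherwise). Then for generic $\varphi_\eta\in\Tr(\Gamma')$, for each $j$ and each sign, there are $f_l\in C(\T,\T)$ such that, in $\|\cdot\|_2$,
\[
f_l(\eta(w^{(j)}))\to\eta(w^{(j)})^{\pm1}\qquad\text{and}\qquad f_l(\eta(w^{(i)}))\to1\quad(i\neq j).
\]
\end{Lemma}

\begin{proof}
It suffices to show that the laws $\mu_i$ of the $\eta(w^{(i)})$ are generically pairwise singular. Indeed, there is then a Borel function $f$ with $f(\zeta)=\zeta^{\pm1}$ almost everywhere for $\mu_j$ and $f=1$ almost everywhere for the other $\mu_i$. We approximate it in $L^2(\sum_i\mu_i)$ by elements of $C(\T,\T)$.

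Fix $i\neq j$. The condition $\mu_i\perp\mu_j$ defines a $G_\delta$ set, as the total variation norm is weak-$*$ lower semicontinuous. By Proposition \ref{prop:perturb}, applied to $\Gamma'$, the traces for which $\mu_i$ is finitely supported are dense. Take a homomorphism $\chi:\Gamma'\to\R$ with $\chi(w^{(i)})\neq\chi(w^{(j)})$. Multiplying such a trace by $e^{\sqrt{-1}\,\theta\chi}$ rotates $\mu_i$ and $\mu_j$ at different speeds. For all but countably many $\theta$, the rotated $\mu_i$ avoids the atoms of the rotated $\mu_j$. Letting $\theta\to0$ proves density.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
Let $\Gamma=F_d$ with $3\leq d<\infty$.

\begin{Claim}
For distinct $s,t\in S\setminus\{b\}$ and $0\leq i,j<m$, the Nielsen transformation $t^{(j)}\mapsto t^{(j)}s^{(i)}$ of $\Gamma'$ is realizable. So is $B\mapsto Ba^{(0)}$.
\end{Claim}

\begin{proof}
Put $w=b^{i-j}sb^{j-i}$. Replacing $s$ by $w$ in $S$ gives another basis of $\Gamma$. Hence $\cH$ contains the substitutions $t\mapsto tf(w)$ fixing $S\setminus\{t\}$, as conjugates of $\Theta^a_f$. Applied to $\Ind\eta$, such a substitution multiplies each diagonal entry $\eta(t^{(l)})$ on the right by $f(\eta(w^{(l)}))$. The $w^{(l)}$ are conjugate in $\Gamma'$ to distinct basis elements, and $w^{(j)}=s^{(i)}$. The first assertion now follows from Lemma \ref{lem:separate}.

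For the second, use $\Theta^a_f$. It multiplies the $l$-th column of $\Ind\eta(b)$ by $f(\eta(a^{(l)}))$, and the entry $\eta(B)$ lies in column $0$. Apply Lemma \ref{lem:separate} with $w=a$ and $j=0$.
\end{proof}

Let $U,V\subseteq\Tr(\Gamma)$ be non-empty and open. Choose representations $\sigma,\sigma'$ in a common algebra, with traces in $U$ and $V$, whose values at $a$ and $b$ have order dividing some $n$. Let $\delta$ be given by Lemma \ref{lem:return} for both of them. Let $g_1,\dots,g_l$ generate the group $G=\langle\sigma(\Gamma),\sigma'(\Gamma)\rangle$, and take $m\equiv1\pmod n$ with $m>\max(2,l,l/\delta^2)$.

Define $\eta$ and $\eta'$ by restricting $\sigma$ and $\sigma'$ to $\Gamma'$ and then changing their values at both $a^{(j)}$ and $c_1^{(j)}$ to $g_j$, for $1\leq j\leq l$. By Lemma \ref{lem:return}, $\Ind\varphi_\eta\in U\cH$ and $\Ind\varphi_{\eta'}\in V\cH$.

The transformations in the claim carry $\eta$ to $\eta'$, as follows. Since the values at the $c_1^{(j)}$ generate $G$, we can give each $a^{(j)}$ any value in $G$. We first give $a^{(0)}$ the value $\eta(B)^{-1}\eta'(B)$ and use it to correct the value at $B$. Next we give every $a^{(j)}$ the value $\eta'(a^{(j)})$. These values generate $G$, so we can use them to correct all remaining basis elements.

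Lemma \ref{lem:criterion} gives $U\cH\cap V\cH\neq\emptyset$. Thus any two traces are linked, and Proposition \ref{prop:generic} proves the theorem for finite $d$.

For $d=\infty$, any two basic open sets are preimages of open subsets of some $\Tr(F_{d'})$ with $3\leq d'<\infty$. The restriction map onto $\Tr(F_{d'})$ is surjective and $\Aut(F_{d'})$-equivariant, so some orbit meets both sets. By Baire's theorem a generic orbit is dense. \qed

\section{Surface groups}\label{sec:surface}

\subsection{Perturbations of representations}\label{subsec:perturb}
We say that unitaries $g_1,\dots,g_l\in M$ have \emph{spectral gap} if the operators $\Ad g_i$ have no common almost invariant unit vectors in $L^2(M)\ominus\C$.

\begin{Lemma}\label{lem:gap}
If $g_1,\dots,g_l$ have spectral gap, then every self-adjoint $x\in M$ of trace zero has the form $\sum_i(y_i-g_iy_ig_i^*)$ with $y_i\in M$ self-adjoint.
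\end{Lemma}

\begin{proof}
By duality, it suffices to show that $\xi\mapsto(\xi-g_i^*\xi g_i)_i$ is bounded below on the self-adjoint elements of trace zero in $L^1(M)$. Otherwise there are such elements $\xi_n=\xi_n^+-\xi_n^-$, with $\tau(\xi_n^\pm)=1$, that are asymptotically invariant in $L^1$-norm.

Fix a free ultrafilter $\omega$, and define states on $\ell^\infty(\mathbb N,M)$ by $F^\pm((x_n))=\lim_\omega\tau(\xi_n^\pm x_n)$. The functional $F^+-F^-$ has norm $2$ and is invariant under each $\Ad g_i$. By uniqueness of the Jordan decomposition, $F^+$ and $F^-$ are invariant. This means that $\xi_n^+$ and $\xi_n^-$ are asymptotically invariant in $L^1$-norm along $\omega$. By the Powers--St\o rmer inequality, the positive unit vectors $(\xi_n^\pm)^{1/2}$ are asymptotically invariant in $L^2(M)$. Spectral gap forces both to converge to $1$, although they are orthogonal.
\end{proof}

We now prove Proposition \ref{prop:perturb} for $\Gamma=\Gamma_g$. Composing with an automorphism, we may assume $s=a$.

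\medskip
{\bf Step 1: two deformations.}
Fix $0<\eps<1$ and an integer $N>1/\eps$. Let $\nu_0$ be the uniform probability measure on the arc from $1$ to $e^{2\pi i/N}$, and let $\nu=(1-\eps)\nu_0+\eps\Leb$. Let $P=A_1*A_2$ be the tracial free product of two copies of $L^\infty(\T,\nu)$, with coordinate unitaries $u\in A_1$ and $v\in A_2$. Both $u^N$ and $v^N$ have law $\Leb$. Since $[v,u][u,v]=1$, the assignment
\[
a\mapsto v,\quad b\mapsto u,\quad a_2\mapsto u,\quad b_2\mapsto v,
\]
with the other generators sent to $1$, defines a representation $\theta$. Put $\sigma_1=\sigma_0\otimes\theta$ and
\[
M_1=M_0\mathbin{\bar\otimes}P,\qquad Q=W^*(\sigma_1(b))\subseteq M_0\mathbin{\bar\otimes}A_1,\qquad M=M_1*_Q(Q\mathbin{\bar\otimes}L^\infty(\T)).
\]
Choose a non-scalar unitary $z\in L^\infty(\T)$ with $\|z-1\|<\eps$. Let $\rho(a)=\sigma_1(a)z$, and let $\rho=\sigma_1$ on the other generators. As $z$ commutes with $\sigma_1(b)$, this defines a representation. It is $\delta/2$-close to $\sigma_0$ if $\eps$ is small.

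\medskip
{\bf Step 2: the unitaries $\rho(a),\rho(a_2),\rho(b_2)$ have spectral gap.}
The description of $M$ by reduced words gives
\[
\mathcal K:=L^2(M)\ominus L^2(M_0)=\big(L^2(M_0)\otimes(L^2(P)\ominus\C)\big)\oplus\big(L^2(M_1)\otimes_Q\mathcal L\big)
\]
for a $Q$-$M_1$-bimodule $\mathcal L$. Let $e_0$ be the projection of $L^2(P)$ onto the closed span of the reduced words whose first letter lies in $A_2\ominus\C$. It commutes with right multiplication by $A_1$. Hence $1\otimes e_0$ defines a projection on each of the two summands, and we call their sum $e$. On the second summand, $e$ commutes with the right action of $M_1$.

Let $R_1=\Ad\rho(a_2^N)$ and $R_2=\Ad\rho(b_2^N)$, acting on $\mathcal K$. For $l\neq0$ we have $\tau(u^{Nl})=\tau(v^{Nl})=0$. Inspecting first letters therefore gives
\[
R_1^l\,e\mathcal K\subseteq(1-e)\mathcal K,\qquad R_2^l\,(1-e)\mathcal K\subseteq e\mathcal K\qquad(l\neq0).
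\]
So the translates of $e\mathcal K$ by powers of $R_1$ are pairwise orthogonal, as are the translates of $(1-e)\mathcal K$ by powers of $R_2$. It follows that a bounded sequence in $\mathcal K$ that is asymptotically invariant under $R_1$ and $R_2$ tends to $0$.

Suppose that $\xi_n\in L^2(M)\ominus\C$ are unit vectors, asymptotically invariant under conjugation by $\rho(a),\rho(a_2),\rho(b_2)$. By the above we may assume $\xi_n\in L^2(M_0)\ominus\C$. Since $z\xi_nz^*-\sigma_1(a)^*\xi_n\sigma_1(a)\to0$, we have $\|E_{M_1}(z\xi_nz^*)\|_2\to1$. Freeness over $Q$ gives
\[
E_{M_1}(z\xi_nz^*)=E_Q\xi_n+|\tau(z)|^2(\xi_n-E_Q\xi_n).
\]
As $|\tau(z)|<1$, we conclude that $\|E_Q\xi_n\|_2\to1$.

On the other hand, for $F\in C(\T)$ the element $Y=F(\sigma_1(b))$ of $M_0\mathbin{\bar\otimes}A_1$ is the function $Y(\zeta)=F(\zeta\sigma_0(b))$. Its integral against $\Leb$ is a scalar, which is orthogonal to $\xi_n$. Therefore
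\[
|\langle\xi_n,Y\rangle|=(1-\eps)\Big|\int\langle\xi_n,Y(\zeta)\rangle\,d\nu_0(\zeta)\Big|\leq\sqrt{1-\eps}\,\|Y\|_2 .
\]
Thus $\|E_Q\xi_n\|_2\leq\sqrt{1-\eps}$, a contradiction.

\medskip
{\bf Step 3: prescribing the value at $a$.}
For $X=(X_t)_{t\in S}\in M_\sa^S$, let $R(X)$ be the value of the relator $[a,b]k$ at the unitaries $e^{iX_t}\rho(t)$. The map $\Phi(X)=-i\log R(X)$ is smooth near $0$ for the operator norm. Each generator has exponent sum zero in the relator, so $d(\tau\circ\log R)=\tau(dR\,R^{-1})=0$. Hence $\Phi$ takes values in the space $M^0_\sa$ of self-adjoint elements of trace zero.

The partial derivatives of $\Phi$ at $0$ are the Fox derivatives of the relator, acting through $\Ad\rho$. Let $p_i$ be the product of the first $i-1$ commutators in the relator. The derivatives with respect to $b$, $a_i$ and $b_i$ are, respectively,
\[
(1-[a,b]a^{-1})\,a,\qquad p_i(1-a_ib_ia_i^{-1}),\qquad p_ia_i(1-b_ia_i^{-1}b_i^{-1}).
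\]
Let $W$ be the sum of their ranges, for $2\leq i\leq g$. The set
\[
\Lambda=\{\gamma\in\Gamma:(1-\Ad\rho(\gamma))M_\sa\subseteq W\}
\]
is a subgroup. By the formulas above it contains $[a,b]a^{-1}$ and each $p_i\langle a_i,b_i\rangle p_i^{-1}$. By induction on $i$ it contains $p_2\langle a_2,b_2,\dots,a_g,b_g\rangle p_2^{-1}$. Since $p_2=[a,b]=k^{-1}$, it contains all the $a_i$ and $b_i$, and hence also $a$. Step 2 and Lemma \ref{lem:gap} now give $W=M^0_\sa$.

So $X\mapsto(X_a,\Phi(X))\in M_\sa\oplus M_\sa^0$ has surjective derivative at $0$. By Graves' theorem \cite{Gra}, it maps each neighbourhood of $0$ onto a neighbourhood of $0$. In other words, every unitary close enough to $\rho(a)$ in norm is the value at $a$ of a representation $\delta/2$-close to $\rho$. By the spectral theorem we may choose this unitary with finite spectrum in $\Omega$. \qed

\subsection{Generators for the mapping class group of the cover}
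Let $\Sigma$ be the closed surface when $\Gamma=\Gamma_g$, and the once-punctured torus when $\Gamma=F_2$. We regard $a$ and $b$ as simple closed curves meeting once. The cover $\Sigma'$ with fundamental group $\Gamma'$ consists of $m$ copies of $\Sigma$ cut along $a$, glued in a cycle. We write $T_c$ for the Dehn twist about a curve $c$. For standard facts on mapping class groups we refer to \cite{FM}.

\begin{Prop}\label{prop:realize}
Let $m\geq3$ be odd. Every orientation-preserving mapping class of $\Sigma'$ that fixes each puncture is realizable.
\end{Prop}

\begin{proof}
Let $c$ be an oriented non-separating simple closed curve in $\Sigma$. Conjugating $\Theta^a_f$ by a mapping class taking $a$ to $c$ gives an element of $\cH$. It acts on the flat bundle of a representation by cutting along $c$ and regluing with $f$ of the holonomy of $c$. For $f(\zeta)=\zeta^{\pm1}$ these are the two Dehn twists about $c$.

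The flat bundle of $\Ind\eta$ is the direct image of that of $\eta$. So if $c$ has $m$ disjoint lifts, this element of $\cH$ reglues the bundle of $\eta$ along each lift by $f$ of its holonomy. By Lemma \ref{lem:separate}, the twist about any one lift is realizable, provided that the lifts satisfy the hypotheses of that lemma. Also $T_a$ and $T_b^m$ preserve $\Gamma'$, so their lifts $\prod_jT_{a^{(j)}}$ and $T_B$ are realizable.

Suppose that $\Gamma=F_2$. Lemma \ref{lem:separate} applies to $c=a$, because the $a^{(j)}$ are part of a basis. The twists $T_{a^{(0)}},\dots,T_{a^{(m-1)}}$ and $T_B$ generate the pure mapping class group of the $m$-punctured torus \cite[\S4.4]{FM}, so we are done.

Suppose that $\Gamma=\Gamma_g$. Lemma \ref{lem:separate} applies to every curve $c$ that is non-separating in $\Sigma\setminus a$. Indeed, such a $c$ meets some curve in $\Sigma\setminus a$ exactly once, and the lifts of that curve distinguish the lifts of $c$ in homology. It remains to see that the twists obtained so far generate the mapping class group of $\Sigma'$.

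We use Humphries' theorem \cite{Hum}, \cite[\S4.4]{FM} in the following form. Let $z_1,\dots,z_{2h}$ be a chain of curves with $h\geq3$, and let $z_0$ be a boundary component of a regular neighbourhood of $z_1\cup z_2\cup z_3$. Then the twists about $z_0,\dots,z_{2h}$ generate the mapping class group of a regular neighbourhood of the whole chain.

Put $N=m(g-1)$. The surface $\Sigma'$ is the double of an annulus with $N$ holes, whose inner boundary is $\ell_0=B$. We identify each properly embedded arc with its double. Radial arcs $r_0,\dots,r_N=r_0$ cut the annulus into $N$ sectors, and the lifts of $a$ are the $r_{j(g-1)}$. The sector between $r_{i-1}$ and $r_i$ contains one hole, with boundary $\ell_i$. In this sector, let $p_i$ and $q_i$ be radial arcs joining $\ell_i$ to the inner and the outer boundary. For $1\leq i<N$, let $s_i$ be a circular arc from $\ell_i$ to $\ell_{i+1}$ crossing $r_i$ once.

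The twists about $\ell_0$ and all $\ell_i,p_i,q_i$ are realizable by the above. The chain relation gives
\[
(T_{p_i}T_{\ell_i}T_{q_i})^4=T_{r_{i-1}}T_{r_i},
\]
so all the $T_{r_i}$ are realizable as soon as one of them is. If $g=2$, then $\prod_{i=1}^mT_{r_i}$ is realizable and $m$ is odd, so cancelling consecutive pairs leaves a single twist. If $g\geq3$, then $\Sigma$ cut along $a$ has genus at least $2$. Its mapping class group, which includes the boundary twists, is then generated by twists about non-separating curves \cite[\S4.4]{FM}. In both cases all the $T_{r_i}$ are realizable.

Apply Humphries' theorem to the chain $q_i,\ell_i,p_i,\ell_0,p_{i+1},\ell_{i+1}$, with $z_0=r_i$. The curve $s_i$ is a boundary component of a regular neighbourhood of $p_i\cup\ell_0\cup p_{i+1}$, so $T_{s_i}$ is realizable. Finally, apply the theorem to the chain
\[
r_0,\ \ell_0,\ p_1,\ \ell_1,\ s_1,\ \ell_2,\ \dots,\ s_{N-1},\ \ell_N,
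\]
with $z_0=q_1$. This chain has $2(N+1)$ curves and $\Sigma'$ has genus $N+1$, so its complement is a disc. This finishes the proof.
\end{proof}

\subsection{Stabilization}
Homology of groups is taken with integer coefficients, and all groups are regarded as discrete.

\begin{Lemma}\label{lem:H2}
Let $\sigma:\Gamma_h\to\U(M)$ be a representation, with $h\geq1$. There are $\tilde M\supseteq M$ and a finitely generated group $G$ with $\sigma(\Gamma_h)\leq G\leq\U(\tilde M)$, such that $\sigma_*:H_2(\Gamma_h)\to H_2(G)$ is zero.
\end{Lemma}

\begin{proof}
Embed $\Gamma_h$ in a countable perfect group $\Lambda$, and let $\lambda$ be the regular representation of $\Lambda$. The representations $\sigma\otimes\lambda$ and $1\otimes\lambda$ of $\Gamma_h$ in $M\mathbin{\bar\otimes}L(\Lambda)$ both have trace $\delta_e$. Hence there is a trace-preserving isomorphism between the algebras they generate which takes one to the other. In the corresponding HNN extension $\tilde M$, which is tracial \cite{Ueda}, they are unitarily conjugate. So they induce the same map $H_2(\Gamma_h)\to H_2(\U(\tilde M))$.

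Since $H_1(\Lambda)=0$, the K\"unneth formula gives $H_2(\Gamma_h\times\Lambda)=H_2(\Gamma_h)\oplus H_2(\Lambda)$. It follows that
\[
(\sigma\otimes\lambda)_*=(\sigma\otimes1)_*+(1\otimes\lambda)_*
\]
on $H_2(\Gamma_h)$, and therefore $(\sigma\otimes1)_*=0$. Homology commutes with directed unions, so the fundamental class already vanishes in a finitely generated subgroup of $\U(\tilde M)$.
\end{proof}

A \emph{tuple of type $(h,p)$} in a group $G$ is a sequence
\[
\bx=(\alpha_1,\beta_1,\dots,\alpha_h,\beta_h;\kappa_1,\dots,\kappa_p)\quad\text{with}\quad\prod_i[\alpha_i,\beta_i]\prod_j\kappa_j=1 .
\]
This is the same as a homomorphism to $G$ from the fundamental group of an oriented surface of genus $h$ with $p$ punctures. We write $\bx\sim\bx'$ if the two tuples differ by an orientation-preserving homeomorphism fixing the base point and each puncture. Concatenation of tuples corresponds to connected sum. It is compatible with $\sim$, because such a homeomorphism may be taken to fix a disc around the base point.

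In this section $p=0$. We write $\langle w_1,\dots,w_l\rangle$ for the tuple $(1,w_1,\dots,1,w_l)$. Every automorphism of the fundamental group of a handlebody is induced by an orientation-preserving homeomorphism \cite{Gri}. So Nielsen transformations of $(w_1,\dots,w_l)$ do not change the class of $\langle w_1,\dots,w_l\rangle$.

\begin{Lemma}\label{lem:handles}
Let $G$ be generated by $g_1,\dots,g_l$, and let $\be_L=\langle g_1,\dots,g_l,1,\dots,1\rangle$ have type $(L,0)$. Let $\bx$ be a tuple of type $(h,0)$ that induces the zero map $H_2(\Gamma_h)\to H_2(G)$. Then $\bx\,\be_L\sim\be_{L+h}$ for all large $L$.
\end{Lemma}

\begin{proof}
The group $H_2(G)$ is the second oriented bordism group of $BG$. Hence $\bx$ extends over a compact connected oriented $3$-manifold bounded by the surface. Build this manifold from a collar of its boundary by attaching $1$-handles, $2$-handles and one $3$-handle. On the surface obtained after attaching the $1$-handles, the homomorphism to $G$ reads $\bx\langle w_1,\dots,w_q\rangle$ for some $w_i\in G$. This surface bounds a handlebody on its other side. Therefore
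\[
\bx\langle w_1,\dots,w_q\rangle\sim\langle w'_1,\dots,w'_{h+q}\rangle
\]
for some $w_i'\in G$. For $L\geq l+q$, Nielsen transformations now give
\[
\bx\,\be_L\sim\bx\langle w_1,\dots,w_q\rangle\be_{L-q}\sim\langle w'_1,\dots,w'_{h+q}\rangle\be_{L-q}\sim\be_{L+h}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}\label{subsec:proof-surface}
The relation $[a,b]k=1$ says that $bab^{-1}=ka$. Consequently
\begin{equation}\label{eq:cover}
a^{(j)}=k^{(j-1)}\cdots k^{(0)}a,\qquad [a,B]\,k^{(m-1)}\cdots k^{(0)}=1 .
\end{equation}
By the Reidemeister--Schreier method, the second equation is a standard presentation of the surface group $\Gamma'$, on the generators $a$, $B$, $a_i^{(j)}$, $b_i^{(j)}$. We use it to write representations of $\Gamma'$ as tuples.

Suppose that $\sigma(b)^n=1$ and $m=1+nr$. Then $\sigma(t^{(j)})$ is $n$-periodic in $j$, we have $\sigma(B)=\sigma(b)$, and $\sigma(k^{(n-1)}\cdots k^{(0)})=1$. Hence
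\begin{equation}\label{eq:blocks}
\sigma|_{\Gamma'}=\bx\,\bu^r,
\end{equation}
where $\bx$ is the tuple of $\sigma$ and $\bu$ is a tuple of type $(n(g-1),0)$. Neither depends on $r$. If the last $r_0$ copies of $\bu$ are replaced by any tuple of the same total type, we get a new representation of $\Gamma'$. By \eqref{eq:cover}, it agrees with $\sigma$ on $B$ and on all $t^{(j)}$ with $t\in S\setminus\{b\}$ and $j\geq nr_0$.

Let $U,V\subseteq\Tr(\Gamma)$ be non-empty and open. By Proposition \ref{prop:perturb} there are representations $\sigma_0,\sigma_0'$, with traces in $U$ and $V$, whose values at $a$ have finite spectrum. Let $\delta$ be given by Lemma \ref{lem:return} for both. Apply Proposition \ref{prop:perturb} again, with $s=b$ and $\Omega$ the roots of unity. We get representations $\sigma,\sigma'$ that are $\delta$-close to $\sigma_0,\sigma_0'$, with $\sigma(b)^n=\sigma'(b)^n=1$ for some even $n$. We place them in a common algebra, and let $\bx,\bu$ and $\bx',\bu'$ be as in \eqref{eq:blocks}.

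Applying Lemma \ref{lem:H2} four times, we find a finitely generated group $G$ of unitaries in a larger algebra, which contains these four tuples and in whose second homology all four vanish. Choose $r_0$ so large that Lemma \ref{lem:handles} applies to each of them for all $L\geq L_0:=n(g-1)r_0$. Then choose $r>r_0$ so that $m=1+nr$ satisfies $nr_0\leq\delta^2m$. Define representations of $\Gamma'$ by
\[
\eta=\bx\,\bu^{r-r_0}\,\be_{L_0},\qquad\eta'=\bx'\,(\bu')^{r-r_0}\,\be_{L_0}.
\]
Lemma \ref{lem:return} gives $\Ind\varphi_\eta\in U\cH$ and $\Ind\varphi_{\eta'}\in V\cH$. Applying Lemma \ref{lem:handles} to one block at a time, from right to left, we find that $\eta$ and $\eta'$ are both equivalent to $\be_{1+m(g-1)}$. So $\eta'=\eta\circ\beta$ with $\beta\in\Aut^+(\Gamma')$.

As $m$ is odd, $\beta$ is realizable by Proposition \ref{prop:realize}. Lemma \ref{lem:criterion} shows that $U\cH\cap V\cH\neq\emptyset$. Thus any two traces are linked, and Proposition \ref{prop:generic} completes the proof. \qed

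\section{The free group of rank two}\label{sec:rank2}

Let $\Gamma=F_2$ and $k=[b,a]$. The relation $[a,b]k=1$ and the formulas \eqref{eq:cover} still hold. Now $\Sigma'$ is a torus with $m$ punctures, and the $k^{(j)}$ are loops around them. By the Dehn--Nielsen--Baer theorem, we may use \eqref{eq:cover} to write representations of $\Gamma'$ as tuples of type $(1,m)$.

Two changes to the previous proof are needed. The conjugacy classes at the punctures must be matched exactly, and we must stabilize with punctures in place of handles.

\subsection{Matching the commutators}

\begin{Lemma}\label{lem:match}
Suppose that $\mu_\varphi=\mu_\psi$, and let $U\ni\varphi$ and $V\ni\psi$ be open. There are representations $\sigma,\sigma'$ in a common algebra, with traces in $U$ and $V$, such that $\sigma(k)=\sigma'(k)$ and the values of $\sigma,\sigma'$ at $a$ and $b$ have finite order.
\end{Lemma}

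\begin{proof}
Choose $0<\eps<1$ and open sets $U_1\ni\varphi$, $V_1\ni\psi$ with $(1-\eps)U_1+\eps\Tr(F_2)\subseteq U$ and $(1-\eps)V_1+\eps\Tr(F_2)\subseteq V$.

We first smooth the law of $k$. Define a representation $\theta$ in $L^\infty([0,2\pi])\otimes\mathbf M_2(\C)$ as follows: $\theta(a)=\operatorname{diag}(e^{2\pi i/N},e^{-2\pi i/N})$, and $\theta(b)(t)$ is its conjugate by the rotation through the angle $t$. For $N\geq3$, the trace of the matrix $\theta(k)(t)\in\mathrm{SU}(2)$ is a non-constant trigonometric polynomial in $t$. So the law $\nu$ of $\theta(k)$ is absolutely continuous. Take $N$ so large that $\varphi\varphi_\theta\in U_1$ and $\psi\varphi_\theta\in V_1$.

Let $\rho,\rho'$ be representations with traces near $\varphi,\psi$, whose values at $a$ and $b$ have finite order. The laws of $k$ under $\rho\otimes\theta$ and $\rho'\otimes\theta$ are $p=\mu_{\varphi_\rho}*\nu$ and $p'=\mu_{\varphi_{\rho'}}*\nu$. Convolution with $\nu$ turns weak-$*$ convergence into convergence in total variation. We may therefore arrange that these two representations have traces in $U_1$ and $V_1$, and that
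\[
D=\tfrac{3(1-\eps)}{\eps}\,(p-p')
\]
has total variation at most $2$. Then $D=q'-q$ for some probability measures $q,q'$ on $\T$.

Next we define a representation $\theta_q$ in $L^\infty(\T^2,q\times\Leb)\otimes\mathbf M_3(\C)$. At the point $(\xi,\zeta)$, let $\theta_q(b)$ be the cyclic shift $Z$ and let $\theta_q(a)=c\operatorname{diag}(1,\xi,\xi\zeta)Z$, where $c$ is a measurable choice of cube root of $(\xi^2\zeta)^{-1}$. Both matrices have order $3$, and $\theta_q(k)$ has eigenvalues $\xi$, $\zeta$ and $(\xi\zeta)^{-1}$. So $\theta_q(k)$ has law $\frac13q+\frac23\Leb$.

Let $\sigma=(\rho\otimes\theta)\oplus\theta_q$ and $\sigma'=(\rho'\otimes\theta)\oplus\theta_{q'}$, with weights $1-\eps$ and $\eps$ on the summands. By the choice of $q$ and $q'$, the unitaries $\sigma(k)$ and $\sigma'(k)$ have the same law. They become equal in the free product of the two algebras amalgamated over the subalgebras they generate.
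\end{proof}

\subsection{Stabilization with punctures}
Call a consecutive part of a tuple a \emph{block} if it is itself a tuple. We use two elementary moves.
\begin{enumerate}
\item A block of genus $0$ can be braided past neighbouring punctures without changing any entry. If we do so, apply a pure mapping class, and braid back, the composite is pure.
\item If $(g,g^{-1})$ is a block, then any block disjoint from it can be conjugated by $g^{\pm1}$ using a pure mapping class, with all other entries unchanged. Indeed, bring the two blocks next to each other by (1), and twist about a curve enclosing the second block and one puncture of the pair.
\end{enumerate}

\begin{Lemma}\label{lem:punctures}
Let $\bx,\bx'$ be tuples in $\U(M)$ of the same type $(h,p)$, with $p\geq1$ and $2h+p\geq2$. Suppose that their entries at each puncture are conjugate in $\U(M)$. Then, in a larger algebra, there is a tuple $\bw$ of genus $0$ with $\bx\bw\sim\bx'\bw$.
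\end{Lemma}

\begin{proof}
Let $\Sigma_0$ be the compact surface of genus $h$ with $p$ boundary circles. By hypothesis, the flat bundles $\bx$ on $\Sigma_0\times\{0\}$ and $\bx'$ on $\Sigma_0\times\{1\}$ extend to a flat bundle on the closed surface $\partial(\Sigma_0\times[0,1])$, whose genus is $2h+p-1\geq1$. By Lemma \ref{lem:H2}, this bundle extends over a compact connected oriented $3$-manifold with the same boundary. The structure group of the extension can be taken to be a finitely generated group $G$ of unitaries in a larger algebra, containing the entries of $\bx$ and $\bx'$.

By the Lickorish--Wallace theorem for manifolds with boundary \cite{Rob}, this manifold is obtained from $\Sigma_0\times[0,1]$ by surgery on a link $L$ in the interior. Thus we have a flat $G$-bundle on the complement of $L$ in $\Sigma_0\times[0,1]$, which restricts to $\bx$ and $\bx'$ at the two ends.

Orient $L$. Isotope it off the vertical arc over the base point, so that its local minima lie near the bottom, its local maxima lie near the top, and it is a braid in between. Each component has as many minima as maxima. We line up the minima, and likewise the maxima, grouped by component in the same order. Each of them gives a pair of points in a nearby level surface, and we put the point on the upward strand first. Label every point by its component and its direction. The braid preserves these labels.

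Just above the minima the bundle reads $\bx\bw_0$, and just below the maxima it reads $\bx''\bw_1$. Here $\bx''$ is a conjugate of $\bx'$ by an element of $G$, and $\bw_0,\bw_1$ are concatenations of pairs $(g,g^{-1})$. For a pair on the component $K$, the element $g$ is conjugate to the holonomy $g_K$ of a fixed oriented meridian of $K$. The braid gives a mapping class carrying $\bx\bw_0$ to $\bx''\bw_1$, which fixes the original punctures and preserves labels.

Append to both tuples the pairs $(g,g^{-1})$, with $g$ running over a finite generating set of $G$, and call this appended tuple $\bw_3$. By move (2), we can conjugate $\bx''$ back to $\bx'$. We can also replace both $\bw_0$ and $\bw_1$ by the tuple $\bw_2$ in which each pair on $K$ is $(g_K,g_K^{-1})$. So $\bx\bw_2\bw_3$ and $\bx'\bw_2\bw_3$ differ by a mapping class that permutes only the punctures of $\bw_2$ and preserves their labels.

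The entries of $\bw_2$ on a given component are consecutive and commute, so half-twists among them merely permute them. Hence every label-preserving permutation is induced by a braid that fixes $\bw_2$. Composing with such a braid makes our mapping class pure, and we may take $\bw=\bw_2\bw_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank2}}
The map $\varphi\mapsto\mu_\varphi$ is continuous and $\Aut^+(F_2)$-invariant, so every orbit closure lies in one of its fibres. By Proposition \ref{prop:generic}, it remains to show that $\varphi$ and $\psi$ are linked whenever $\mu_\varphi=\mu_\psi$.

Let $U\ni\varphi$ and $V\ni\psi$ be open, and take $\sigma,\sigma'$ from Lemma \ref{lem:match}. Let $\delta$ be given by Lemma \ref{lem:return} for both, and choose an even $n$ with $\sigma(b)^n=\sigma'(b)^n=1$. As in \S\ref{subsec:proof-surface}, for $m=1+nr$ the restrictions to $\Gamma'$ are $\bx\bu^r$ and $\bx'(\bu')^r$. This time $\bx,\bx'$ have type $(1,1)$ and $\bu,\bu'$ have type $(0,n)$. All their entries at punctures are conjugate to $\sigma(k)=\sigma'(k)$.

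Apply Lemma \ref{lem:punctures} to the pair $\bx,\bx'$ and to the pair $\bu,\bu'$. Concatenate the two resulting tuples and pad with $1$'s, to obtain a tuple $\bw$ of type $(0,nr_0)$. Choose $r>r_0$ with $nr_0\leq\delta^2m$, and put
\[
\eta=\bx\,\bu^{r-r_0}\,\bw,\qquad\eta'=\bx'\,(\bu')^{r-r_0}\,\bw .
\]
By \eqref{eq:cover} and Lemma \ref{lem:return}, $\Ind\varphi_\eta\in U\cH$ and $\Ind\varphi_{\eta'}\in V\cH$.

Using move (1), we bring the appropriate part of $\bw$ next to a copy of $\bu$, turn that copy into $\bu'$, and bring the part back unchanged. We do this for every copy of $\bu$, and then in the same way for $\bx$. This shows that $\eta\sim\eta'$. By Proposition \ref{prop:realize} and Lemma \ref{lem:criterion}, $U\cH\cap V\cH\neq\emptyset$. \qed

\end{document}
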